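\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Width of $\Z^n$ in High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freedman's formula $w(\Z^n)=n-1$ is the case $k=q=1$ of a minimax problem for the rank of $H^k(T^n)$ on the fibers of a map to a $q$-dimensional space. For $q=1$ we show that the answer is $\binom{n-1}{k}$ once $n\ge Ck$. For every $q$ it lies between $\binom{n-q-1}{k}$ and $\binom{n-q}{k}$ once $n\ge C_qk$, and equals the latter once $n\ge C_qk^2$. It remains a definite fraction of $\binom nk$ as long as $k/n$ stays a fixed distance below $1/(q+1)$, and it is zero above that ratio.
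\end{abstract}

Let $T^n$ be the $n$-torus, the classifying space of $\Z^n$. Cohomology has real coefficients. Write $V=H^1(T^n)$ and $\Lambda=\Lambda V=H^*(T^n)$. For an open set $U\subset T^n$, let $I(U)$ be the kernel of $\Lambda\to H^*(U)$.

\begin{definition}
The \emph{degree $k$ rank} of $U$ is $\rk_k(U)=\dim(\Lambda/I(U))_k$.
\end{definition}

\begin{definition}
For $k,q\ge1$, the \emph{width} $w^q_k(n)$ is the minimum of $\max_i\rk_k(U_i)$ over finite open covers $\{U_i\}$ of $T^n$ in which no point lies in more than $q+1$ sets.
\end{definition}

Every continuous map from $T^n$ to a $q$-dimensional metric space has a fiber with a connected component of degree $k$ rank at least $w^q_k(n)$. The lower bound in Freedman's theorem $w(\Z^n)=n-1$ \cite{Fr} follows from $w^1_1(n)=n-1$. Both facts are checked under Applications.

\begin{theorem}\label{main}
There are constants $C$ and $C_q$, the latter depending only on $q$, with the following properties.
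\begin{enumerate}
\item[(a)] If $n\ge Ck$, then $w^1_k(n)=\binom{n-1}{k}$.
\item[(b)] If $1\le r\le k$ and $n\ge C_q\,kr$, then
\[
\binom{n-q}{k}-\binom{n-q-r}{k-r}<w^q_k(n)\le\binom{n-q}{k}.
\]
In particular $w^q_k(n)>\binom{n-q-1}{k}$ for $n\ge C_qk$, and $w^q_k(n)=\binom{n-q}{k}$ for $n\ge C_qk^2$.
\end{enumerate}
\end{theorem}

The upper bound comes from pulling back a fine cover of $T^q$. A linear range is the most one can ask for, because $w^q_k(n)=0$ when $n<(q+1)k$. To see this, triangulate $T^n$ and split the dimensions $0,\dots,n$ into $q+1$ groups of size at most $k$. The open stars of the barycenters belonging to one group have a union which deformation retracts to a complex of dimension less than $k$. For $q\ge2$ we do not prove exact equality throughout the linear range.

The problem in this generality is Gromov's \cite{G1,G2}. He found a fiber of degree $k$ rank at least $(1-2k/n)\binom nk$ for maps $T^n\to\R$. For maps to $q$-complexes his method gives $\binom{\lfloor n/(q+1)\rfloor}{k}$, which is at most $(q+1)^{-k}\binom nk$. Alagalingam \cite{A}, who also surveys these bounds, obtained the sharp value $n-q$ in degree one for maps to $q$-manifolds. A combinatorial relative of (a), for $n$ large in terms of $k$, is the computation of the treewidth of Kneser graphs by Harvey and Wood \cite{HW}.

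We first show that a large ideal of $\Lambda$ nearly contains $q$ independent linear forms. This gives (a). For (b) we then give each set of the cover its own copy of $\Lambda$ and join these copies by projective spaces. The errors at distant sets become independent, and a local lemma avoids them all at once.

\medskip

All ideals, modules and subspaces below are graded, in a tensor product by the degree in each factor. For $S\subset\Lambda\otimes\R^e$ and $0\le p\le1$, put
\[
\mu_p(S)=\sum_j\dim S_j\;p^j(1-p)^{n-j}.
\]
The \emph{defect} of an ideal at \emph{bias} $p$ is $\delta_p(I)=1-\mu_p(I)$. Other exterior algebras are measured using their own number of variables. On a tensor product we use product weights, with a bias $p_v$ for each factor.

Fix an ordered basis of each factor and the lexicographic order. The leading monomials of $I$ form an upward closed family of sets, and $\mu_\bp(I)$ is the probability that a $\bp$-random set belongs to it. Hence $\mu_\bp$ increases with $\bp$ on ideals, and so on submodules of $\Lambda\otimes\R^e$. Moreover, for positive integers $m$ and biases at most one,
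\begin{equation}\label{basic}
\delta_{mp}(I)\le\delta_p(I)^m,\qquad
\delta_{\bp+\bp'}(II')\le\delta_\bp(I)+\delta_{\bp'}(I').
\end{equation}
For the first inequality take a union of $m$ independent random sets. For the second, split a random set into two disjoint ones. We use three more standard facts; see \cite{AHH,Fk} for the background.

\begin{enumerate}
\item[(K)] By the Kruskal--Katona theorem, each of the inequalities $\dim(\Lambda/I)_j\le\binom{n-q}{j}$ and $\dim I_j\ge\binom{n-r}{j-r}$, if true for $j=k$, is true for all $j\ge k$. Here $r\le k\le n-q$ for the respective parameters. Also $\dim(\Lambda/I)_j/\binom nj$ is nonincreasing in $j$.

\item[(S)] For generic bases the leading family is \emph{shifted}: within each factor, an element of a member may be replaced by an unused smaller one. The usual proof covers several factors. Indeed, the wedge of the leading monomials has maximal weight in the span of the orbit of $\Lambda^{\dim I}I$ under the product of the general linear groups, so the raising operators kill it.

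\item[(W)] Call $S\subset[n]$ \emph{$\theta$-sparse} if $|S\cap[i]|\le\theta i$ for all $i\le n$, and \emph{$\theta$-dense} if $|S\cap[i]|\ge\lfloor\theta i\rfloor$ for all $i\le n$. A $p$-random set is $\theta$-sparse with probability at least $1-p/\theta$, and $\theta$-dense with probability at least $1-\theta/p$. This is the maximal inequality for averages of independent identically distributed variables, applied to the indicators and to the gaps. A shifted upward closed family containing one $\theta$-sparse set contains every $\theta$-dense set.
\end{enumerate}

To find linear forms we use sequences, indexed by a suppressed $\nu$, with $n\to\infty$. Limits in $\nu$ and the words ``almost all'' refer to a fixed nonprincipal ultrafilter. For submodules $\Gamma\subset\Lambda\otimes\R^e$ with $e$ fixed, put
\[
\rho(\Gamma)=\lim_{p\to0}\lim_\nu\mu_p(\Gamma).
\]
By \eqref{basic}, a sequence of ideals either has $\rho=0$, or has $\mu_p\to1$ for every fixed $p>0$. In the second case call it \emph{thick}.

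\begin{lemma}\label{rigid}
If $c(\Gamma)\subset\Lambda$ is thick for every sequence of nonzero linear functionals $c$ on $\R^e$, then $\rho(\Gamma)=e$.
\end{lemma}

\begin{proof}
Fix a small $p'$, and let $p=p'^2$ and $\bp=(p,p')$. Let $\Gamma^1,\Gamma^2\subset\Lambda\otimes\Lambda\otimes\R^e$ be the submodules generated by $\Gamma$ placed in the first or the second factor. The group $GL_2$ acts on $\Lambda\otimes\Lambda=\Lambda(V\otimes\R^2)$. The derivation $F$ which sends the second copy of $V$ to the first, and kills the first, preserves $\Gamma^1$.

A vector of $\Gamma^1$ of bidegree $(a,b)$, $a\le b$, which is killed by $F^{b-a+1}$ is a lowest weight vector. It generates a $GL_2$-module inside $\Gamma^1$, so it also lies in $\Gamma^2$. The map $F^{b-a+1}$ takes values in $\Gamma_{b+1}\otimes\Lambda^{a-1}$, and the bidegrees with $a>b$ have total weight $o(1)$. Summing over bidegrees gives
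\[
\mu_\bp(\Gamma^1\cap\Gamma^2)\ge\mu_p(\Gamma)-e\,\frac{p(1-p')}{p'(1-p)}-o(1)\ge\mu_p(\Gamma)-ep'-o(1).
\]

For a monomial $x_S$, let $W_S\subset\R^e$ consist of the $x_S$-coefficients of the elements of $\Gamma$ which involve no larger monomial. Put $g_S=\mu_p(\Gamma\cap(\Lambda\otimes W_S))$. For a $p'$-random $S$, the mean of $\dim W_S$ is $\mu_{p'}(\Gamma)$. Filtering $\Gamma^1\cap\Gamma^2$ by the monomials of the second factor shows that the mean of $g_S$ is at least $\mu_\bp(\Gamma^1\cap\Gamma^2)$. So for some $S$,
\[
(\dim W_S-g_S)+(\mu_p(\Gamma)-g_S)\le\mu_{p'}(\Gamma)-\mu_p(\Gamma)+2ep'+o(1).
\]
Both terms on the left are nonnegative, and the limit in $\nu$ of the right side tends to zero with $p'$. A functional $c$ killing $W_S$ has $\mu_p(c(\Gamma))\le\mu_p(\Gamma)-g_S$. Thus, for small $p'$, the hypothesis forces $W_S=\R^e$ for almost all $\nu$. The first term now gives $\rho(\Gamma)=e$.
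\end{proof}

\begin{lemma}\label{linear}
Given $q$ and $0<\epsilon<1$, the following holds for all sufficiently large $\lambda$. Suppose that $n\ge\lambda^2k$ and $\dim(\Lambda/I)_k\le\binom{n-q}{k}$. Then there is a subspace $E\subset V$ for which $\fb=(I:E)=\{b:bE\subset I\}$ satisfies one of
\[
\text{(i)}\ \dim E=q+1,\ \ \delta_\epsilon(\fb)\le\epsilon;\qquad
\text{(ii)}\ \dim E=q,\ \ \delta_{\lambda k/n}(\fb)\le\epsilon.
\]
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\lambda\to\infty$. If $I$ were thick, (i) would hold with any $E$ of dimension $q+1$. So it is not, and by \eqref{basic} the number $\kappa=\liminf_{p\to0}\lim_\nu\mu_p(I)/p$ is finite. By (K), and since $1-\binom{n-q}{j}/\binom nj\le qk/n$ for $j<k$,
\begin{equation}\label{lower}
\mu_p(I)\ge1-(1-p)^q-qk/n.
\end{equation}
Hence $\kappa\ge q$.

For $\xi\in V^*$ let $\partial_\xi$ be contraction with $\xi$. By the Leibniz rule $I_\xi=I+\partial_\xi I$ is an ideal. Call sequences $\xi_1,\dots,\xi_e$ \emph{active} if $I_\xi$ is thick for every sequence $\xi$ of nontrivial linear combinations of them. In that case Lemma \ref{rigid} applies to the submodule
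\[
\Gamma=I\otimes\R^e+\{(\partial_{\xi_1}a,\dots,\partial_{\xi_e}a):a\in I\}.
\]
Since $\mu_p(\Gamma)\le(e+1/p)\mu_p(I)$, it gives $e\le\kappa$. Choose an active tuple with $e$ maximal, and let $L$ be its span. As $I_0=I$ is not thick, $\dim L=e$.

There is a fixed $p_0>0$ such that, for almost all $\nu$, every coset of $L$ meets
\[
L'=\{\xi:\mu_{p_0}(I_\xi)\le1/4\}.
\]
Otherwise we could choose cosets for which this fails at biases tending to zero, and their representatives would extend the active tuple. Decrease $p_0$ so that $(1-p_0)^e\ge1/2$. For almost all $\nu$, every nonzero $\xi\in L$ has $\mu_{p_0}(I_\xi)>3/4$. Since $I_{\xi+\xi'}\subset I_\xi+I_{\xi'}$, a sum of three elements of $L'$ which lies in $L$ is zero. Also $L'$ is closed under scalars. It follows that $L'$ is a linear complement to $L$. Let $E\subset V$ be its annihilator, so that $\dim E=e$.

Let $\bar I$ be the image of $I$ in $\bar\Lambda=\Lambda(V/E)$. We claim that $\mu_p(\bar I)=O(p^2)$, uniformly in $\nu$. Take a generic basis of $V/E$, and let $\xi\in L'$ be the first vector of the dual basis. The leading family $\mathcal F$ of $\bar I$ is shifted. Its link $\{S:1\notin S,\ S\cup\{1\}\in\mathcal F\}$ consists of leading monomials of $\bar I+\partial_\xi\bar I$, so it has $p_0$-probability at most $1/2$. By (W) the link, with its ground set renumbered, contains no $\theta$-sparse set for $\theta=p_0/3$. If $S\in\mathcal F$, then $S\ne\emptyset$ and $S\setminus\{\min S\}$ is in the link. So for some $m\ge2$ the set $S$ has $m$ elements not exceeding $m/\theta$. This has probability at most $\sum_{m\ge2}(3p/\theta)^m$, which proves the claim.

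Let $\Gamma'$ be the image of $I\cap(E)$ in $(E)/(E)^2=\bar\Lambda\otimes E$, graded by degree in $\bar\Lambda$. Filtering $I$ by the powers of $(E)$ gives
\begin{equation}\label{upper}
\mu_p(I)\le p\,\mu_p(\Gamma')+O(p^2).
\end{equation}
Therefore $\kappa\le\rho(\Gamma')\le e\le\kappa$, so $\rho(\Gamma')=e\ge q$. The ideal $\mathfrak c=\{b\in\Lambda:bE\subset I+(E)^2\}$ has $\delta_p(\mathfrak c)\le e(e-\mu_p(\Gamma'))$. Moreover $\mathfrak c^eE\subset I+(E)^{e+1}=I$. By \eqref{basic},
\[
\delta_{ep}(I:E)\le e^2\bigl(e-\mu_p(\Gamma')\bigr).
\]
If $e>q$, take $p=\epsilon/e$. The right side tends to zero, and any $(q+1)$-dimensional subspace of $E$ satisfies (i). If $e=q$, take $p=\lambda k/(qn)$, which tends to zero. Then \eqref{lower} and \eqref{upper} give $\mu_p(\Gamma')\ge q-O(p)-q^2/\lambda$, and (ii) holds. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
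Suppose a cover of multiplicity at most two has $\rk_k(U_i)<\binom{n-1}{k}$ for all $i$. Passing to components, we may assume the $U_i$ connected. The map from $T^n$ to the nerve is then onto on $\pi_1$.

The nerve is a tree. If it were not, some nonzero $x\in V$ would lie in every $I(U_i)$. Every $I(U_i)$ also contains $\Lambda^{n-1}$, since a nonleading monomial of degree $n-1$ has $\binom{n-1}{k}$ nonleading divisors of degree $k$. Subdividing the nerve covers $T^n$ by two open sets, each a disjoint union of open subsets of the $U_i$. Thus $x\Lambda^{n-1}=0$, which is false.

For adjacent $i,j$, let $X_{ij}$ be the union of the sets on the $i$ side of the edge $ij$, and let $A_{ij}=I(X_{ij})$. Since $X_{ij}\cup X_{ji}=T^n$, we have $A_{ij}A_{ji}=0$, so $\dim A_{ij}+\dim A_{ji}\le2^n$. A tree has more vertices than edges, so some vertex $i$ has $\dim A_{ij}\le2^{n-1}$ for all its neighbors $j$. Any two of these $X_{ij}$ cover $T^n$, and their common intersection is $U_i$. So the $A_{ij}$ annihilate one another, and by Mayer--Vietoris their sum is $I=I(U_i)$.

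Apply Lemma \ref{linear} with $q=1$, $\epsilon=10^{-5}$ and $\lambda\ge1/\epsilon$. In either case there is a nonzero $\ell\in V$ with $\delta_\epsilon(I:\ell)\le\epsilon$. Let bars denote images in $\bar\Lambda=\Lambda/(\ell)$, and let $\fb$ be the image of $(I:\ell)$. Then
\[
\dim(\Lambda/I)_j=\dim(\bar\Lambda/\bar I)_j+\dim(\bar\Lambda/\fb)_{j-1}.
\]
Hence $\bar I_k\ne0$, and $\alpha=\mu_{1/2}(\bar I)$ is at least $2^{-k}$. By (K), $\dim(\bar\Lambda/\fb)_{j-1}\le\dim\bar I_j$ for $j\ge k$. For large $C$ the degrees below $k$ have weight at most $2^{-k}$ at bias $1/24$. So $\delta_{1/24}(\fb)\le23\alpha+2^{-k}\le24\alpha$. Also $\delta_{1/24}(\fb)\le2\epsilon$. By \eqref{basic},
\begin{equation}\label{small}
\delta_{1/2}(\fb^4)\le4\,\delta_{1/8}(\fb)\le4(24\alpha)^2(2\epsilon)<\alpha^2/9.
\end{equation}

There are ideals $A,B$ with $AB=0$, $A+B\supset I$ and $\mu_{1/2}(\bar A),\mu_{1/2}(\bar B)\ge\alpha/3$. If every $\bar A_{ij}$ has measure less than $\alpha/3$, add the $A_{ij}$ one at a time until the image first reaches $\alpha/3$. Call this sum $A$, and let $B$ be the sum of the others. Otherwise let $A$ be an $A_{ij}$ whose image has measure at least $\alpha/3$, and let $B=\Ann A$. Then $B\cap(\ell)=\Ann(A+(\ell))$, so
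\[
\dim\bar B=(2^n-\dim A)-(2^{n-1}-\dim\bar A)\ge\dim\bar A.
\]

Next we need a linear form of the Harris--Kleitman inequality. Map $\bar A$ to $\bar\Lambda\otimes\bar\Lambda$ by $x\mapsto x\otimes1$ on generators, and map $\bar B$ by $x\mapsto x\otimes1+s(1\otimes x)$. The ideals they generate have dimensions independent of $s$. They meet in dimension $\dim\bar A\cdot\dim\bar B$ for $s\ne0$, and in dimension $2^{n-1}\dim(\bar A\cap\bar B)$ for $s=0$. By semicontinuity $\mu_{1/2}(\bar A\cap\bar B)\ge\alpha^2/9$. With \eqref{basic} and \eqref{small}, this gives $\fb^4(\bar A\cap\bar B)\ne0$.

On the other hand, suppose $a\in A$ and $b\in B$ have $a-b=\ell z$. Let $\beta\in(I:\ell)$ be even, and write $\ell\beta=a'+b'$ with $a'\in A$ and $b'\in B$ odd. Then $\ell\beta a'=a'^2+b'a'=0$. The element $\beta a-a'z=\beta b+b'z$ lies in $A\cap B$, so $\ell\beta$ kills it too. Hence $\ell\beta^2a=0$. Thus the square of every even element of $\fb$ kills $\bar A\cap\bar B$. By polarization so does the product of any two even elements of $\fb$, and therefore so does $\fb^4$. This is a contradiction.
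\end{proof}

We turn to general $q$. Let $\{U_v\}$ be a cover with nerve $\Sigma$ of dimension at most $q$, and put $I_\sigma=\sum_{v\in\sigma}I(U_v)$. Let $K_\sigma$ be the free graded commutative $\Lambda$-algebra on generators $y_v(a)$, linear in $a\in I(U_v)$, for $v\in\sigma$. Its differential is $dy_v(a)=a$. We give $y_v(a)$ degree $\deg a-1$, \emph{weight} $\deg a$ and \emph{length} one. Elements of $\Lambda$ have length zero and weight equal to their degree.

Let $R$ be the tensor product of one copy of $\Lambda$ for each vertex, and let $R_\sigma$ be the product over $v\in\sigma$. Write $\ell_v$ for the copy of $\ell\in V$ at $v$. For $u\in\sigma$, the ring $Q=\R[s_v:v\in\sigma]/(s_u-1)$ is a chart of a projective space $\mathbb P_\sigma$. Map $\Lambda$ to $R_\sigma\otimes Q$ by
\[
\ell\longmapsto\ell_s=\sum_{v\in\sigma}s_v\ell_v.
\]
For an $R$-module $M$, let $D_\sigma(M)=\Hom_\Lambda(K_\sigma,M\otimes Q)$, a cochain complex graded by length. Call a map of $R$-modules a \emph{ghost on $\sigma$} if it induces zero on $H^j(D_\sigma)$ for all $j\le q$, in every chart. Sums and multiples of ghosts are ghosts. The next lemma takes the place of the cup product argument.

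\begin{lemma}\label{ghost}
If each of the maps $R=M_0\to M_1\to\dots\to M_{q+1}$ is a ghost on every simplex, then their composite is zero.
\end{lemma}

\begin{proof}
Regard $\Lambda$ as the constant forms. For each $v$, choose primitives on $U_v$ for the forms in $I(U_v)$, linearly. This maps the \v Cech total complex $\mathcal C=\bigoplus_\sigma K_\sigma[-\dim\sigma]$ to the \v Cech--de Rham complex of the cover, compatibly with the maps from $\Lambda$. So the volume form is not a coboundary in $\mathcal C$.

Choose a functional $\Phi$ on $\mathcal C$, supported in degree $n$ and weight $n$, which kills coboundaries and is $1$ on the volume form. The formula $\int_{T^n}a\,\phi(c)=\Phi(ac)$, for $a\in\Lambda$, defines a $\Lambda$-linear chain map $\phi:\mathcal C\to\Lambda$. It preserves degree and weight, and it is a retraction onto $\Lambda$. Its component $\phi_\sigma:K_\sigma\to\Lambda$ is supported in length $\dim\sigma$, and $\sum_v\phi_v(1)=1$.

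Grade $\Hom_\Lambda(K_\sigma,M[s_v:v\in\sigma])$ over the polynomial ring by saying that a map has degree $e$ if it sends each weight $m$ to polynomials of degree $m+e$. The associated complex $\mathcal D_\sigma(M)$ of quasicoherent sheaves on the scheme $\mathbb P_\sigma$ is given on the charts by $D_\sigma(M)$. View all the $\mathbb P_\sigma$ as coordinate subspaces of one projective space. For $\tau\subset\sigma$, restricting to $K_\tau$ and to $\mathbb P_\tau$ gives a map $\mathcal D_\sigma\to\mathcal D_\tau$. Form the total complex
\[
\mathcal T(M)=\bigoplus_\sigma\mathcal D_\sigma(M)[\dim\sigma].
\]
Composing each $\phi_\sigma$ with $\ell\mapsto\ell_s$ gives a global cocycle, and so a hypercohomology class $z\in\mathbb H^0(\mathcal T(R))$.

Evaluation at $1\in K_\sigma$ maps $\mathcal D_\sigma(M)$ to $M\otimes\mathcal O_{\mathbb P_\sigma}$. The cohomology of $\mathcal O_{\mathbb P_\sigma}$ is $\R$, in degree zero. We obtain a natural map
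\[
\mathbb H^0(\mathcal T(M))\to H_0(\Sigma;M)\to M,
\]
and it sends $z$ to $\sum_v\phi_v(1)=1$.

Let $\mathcal T_j\subset\mathcal T$ be formed from the canonical truncations $\tau_{\le j}\mathcal D_\sigma$. Since $\dim\Sigma\le q$, the cohomology sheaves of $\mathcal T/\mathcal T_q$ lie in positive degrees. So $z$ comes from $\mathbb H^0(\mathcal T_q(R))$. The quotient $\mathcal T_j/\mathcal T_{j-1}$ is naturally quasi-isomorphic to the total complex of the sheaves $\mathcal H^j(\mathcal D_\sigma)[\dim\sigma-j]$. A ghost acts as zero on these when $j\le q$. It therefore carries a class coming from $\mathcal T_j$ to one coming from $\mathcal T_{j-1}$. As $\mathcal T_{-1}=0$, the composite kills $z$, and hence kills $1\in R$.
\end{proof}

For an ideal $\fb\subset\Lambda$, let $\fb_s\subset R_\sigma\otimes Q$ be the ideal generated by its image. Let $J_\sigma(\fb)$ be the ideal of those elements of $R_\sigma$ which lie in $\fb_s$ in every chart. These ideals supply ghosts, and they are large when $\fb$ is.

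\begin{lemma}\label{supply}
\leavevmode
\begin{enumerate}
\item[(i)] If $\fb\subset I_\sigma$, then multiplication by an element of $J_\sigma(\fb)$, on any module, is a ghost on $\sigma$.
\item[(ii)] Let $\ell\in V$ satisfy $\ell\fb\subset I_\sigma$. Let $M=\bigotimes_v\Lambda(V/W_v)$, where $\ell\notin W_v$ for $v\in\sigma$. Suppose the module map $h:M\to M'$ kills $\ell_v$ for all $v\in\sigma$. Then $\beta h$ is a ghost on $\sigma$ for every $\beta\in J_\sigma(\fb)^{2q+2}$.
\item[(iii)] Let $0<p<p'<1$, and let $t=\frac{p(1-p')}{p'(1-p)}$. If $p_v\ge p'$ for all $v\in\sigma$, then
\[
\delta_\bp(J_\sigma(\fb))\le(1-t)^{-q}\,\delta_p(\fb).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $D=D_\sigma(M)$ is a differential graded module over $K_\sigma\otimes_\Lambda(R\otimes Q)$. In this algebra every element of $(I_\sigma)_s$ is $dy$ for some $y$ of length one. This proves (i).

For (ii), note that $\ell_s$ is part of a basis of the degree one part of the exterior algebra $M\otimes Q$. So with $\bar D=D/\ell_sD$ the sequence
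\[
0\to\bar D\xrightarrow{\ \ell_s\ }D\to\bar D\to0
\]
is exact. Let $\beta\in J_\sigma(\fb)$ be even, and choose an even $y$ of length one with $dy=\ell_s\beta$. If $\psi\in D^j$ is a cocycle, then $d(y^m\psi)=m\ell_s\beta y^{m-1}\psi$. So $y^m\psi$ is a cocycle in $\bar D$, and the connecting map sends $[y^m\psi]$ to $m\beta[y^{m-1}\psi]$. But $y^{j+1}\psi\in D^{-1}=0$. Applying the connecting map $j+1$ times gives $\beta^{j+1}[\psi]=0$ in $H^j(\bar D)$.

By polarization, any product of $q+1$ even elements of $J_\sigma(\fb)$ kills the image of $H^j(D)\to H^j(\bar D)$ for $j\le q$. Pairing odd factors shows that $J_\sigma(\fb)^{2q+2}$ does too. The map induced by $h$ factors through $\bar D$, and (ii) follows.

For (iii), the automorphism of $R_\sigma\otimes Q$ given by $\ell_u\mapsto\ell_u-\sum_{v\ne u}s_v\ell_v$ sends each $\ell_s$ to $\ell_u$. It identifies $(R_\sigma\otimes Q)/\fb_s$ with $(\Lambda/\fb)\otimes R_{\sigma\setminus u}\otimes Q$. This is free over $Q$, so membership in $\fb_s$ can be tested on a dense open set, and one chart suffices. Hence
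\[
R_\sigma/J_\sigma(\fb)\hookrightarrow(\Lambda/\fb)\otimes R_{\sigma\setminus u}\otimes\R[s_v:v\ne u].
\]
This preserves the multigrading if $s_v$ has degree $1$ at $u$ and $-1$ at $v$. By monotonicity we may take bias $p$ at $u$ and $p'$ elsewhere. Each factor $s_v$ then multiplies the measure by $t$, and summing the geometric series gives the bound.
\end{proof}

The last tool is the local lemma for subspaces of Ambainis, Kempe and Sattath \cite{AKS}, combined with shifting. We repeat its short proof because our dimensions are weighted.

\begin{lemma}\label{local}
Suppose each simplex of $\Sigma$ meets at most $\Delta$ simplices. Let $\bar R$ be a tensor product of exterior algebras indexed by the vertices. For $j=1,\dots,q+1$, suppose given biases $\bp^j$, families of sets $Z^j_v$ of $p^j_v$-probability at least $\zeta>0$, and ideals $G^j_\sigma\subset\bar R_\sigma$ with
\[
\delta_{\bp^j}(G^j_\sigma)\le\zeta^{q+1}/(4\Delta).
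\]
Assume that $\sum_j|S_j\cap[i]|\le i$ for all $v$, all $i$ and all choices of $S_j\in Z^j_v$. Then there are homogeneous $a_j\in\bigcap_\sigma G^j_\sigma\bar R$ with $a_1\cdots a_{q+1}\ne0$.
\end{lemma}

\begin{proof}
Choose bases generic for all the ideals $\mathcal G^j=\bigcap_\sigma G^j_\sigma\bar R$, and fix $j$. Let $Z$ be the span of the monomials whose $v$-part is in $Z^j_v$ for every $v$. Rescale $\mu=\mu_{\bp^j}$ so that $\mu(Z)=1$. Then $P_\sigma=Z\cap G^j_\sigma\bar R$ has measure at least $1-\varepsilon$, where $\varepsilon=1/(4\Delta)$.

For a set $\mathcal S$ of simplices put $P_{\mathcal S}=\bigcap_{\tau\in\mathcal S}P_\tau$, with $P_\emptyset=Z$. We show by induction on $|\mathcal S|$ that $\mu(P_{\mathcal S}\cap P_\sigma)\ge(1-2\varepsilon)\mu(P_{\mathcal S})$. Let $\mathcal S'\subset\mathcal S$ consist of the simplices disjoint from $\sigma$. The quotient $P_{\mathcal S}/(P_{\mathcal S}\cap P_\sigma)$ embeds in $P_{\mathcal S'}/(P_{\mathcal S'}\cap P_\sigma)$. The conditions defining $P_{\mathcal S'}$ and $P_\sigma$ involve different tensor factors, so the latter quotient has measure at most
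\[
\varepsilon\,\mu(P_{\mathcal S'})\le\varepsilon(1-2\varepsilon)^{-\Delta}\mu(P_{\mathcal S})\le2\varepsilon\,\mu(P_{\mathcal S}).
\]
This completes the induction and shows that $\mathcal G^j\cap Z\ne0$.

Thus each $\mathcal G^j$ has a leading monomial whose $v$-part $S_{j,v}$ is in $Z^j_v$ for every $v$. Fix $v$, and list the elements of all the $S_{j,v}$ in increasing order, with repetitions. By hypothesis the $i$-th entry is at least $i$. Replace it by $i$. By (S) we still have leading monomials of the $\mathcal G^j$, and they are now disjoint. Elements with these leading monomials have nonzero product.
\end{proof}

Any cover in Definition 2 has a refinement, of multiplicity at most $q+1$, for which $\Delta$ is bounded in terms of $q$ alone. Indeed, map $T^n$ to the nerve $N$ by a partition of unity, and embed $N$ in $\R^{2q+1}$. Approximate the embedding by a map to the $q$-skeleton of a fixed periodic triangulation, scaled to have very small mesh. The preimage in $N$ of each open star lies in an open star of $N$. The preimages in $T^n$ form the required cover.

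\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose every set $U_i$ of a cover has $\rk_k(U_i)\le\binom{n-q}{k}-\binom{n-q-r}{k-r}$. Refine the cover as just described. Implied constants will depend only on $q$. Fix $\epsilon$ small in terms of $q$, take $\lambda$ from Lemma \ref{linear}, and put $\gamma=\epsilon/r$. For large $C_q$ we have $n\ge\lambda^2k$, $\lambda k/n\le\gamma$ and $n-q\ge2k$. Lemma \ref{linear} then gives $E_i$ and $\fb_i$ for each $I(U_i)$.

Pull back the open stars of the barycentric subdivision of the nerve. This gives a cover $\{U_v\}$ indexed by faces $v$ of the old nerve, with $U_v\subset U_i$ for $i\in v$. The simplices of its nerve $\Sigma$ are increasing chains of faces, and $\Delta=O(1)$. Put
\[
E_v=\sum_{i\in v}E_i,\qquad\fb_v=\bigcap_{i\in v}\fb_i,
\]
so that $E_v\fb_v\subset I(U_v)$. Call $v$ \emph{tight} if $\dim E_v=q$, and \emph{slack} otherwise. Let $\pi_v=\gamma$ for tight $v$, and $\pi_v=\epsilon$ for slack $v$. Then $\delta_{\pi_v}(\fb_v)=O(\epsilon)$. Both $E_v$ and $\pi_v$ are nondecreasing along each chain.

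Choose a flag $V_1\subset\dots\subset V_{q+1}=V$, with $V_j$ of codimension $q+1-j$, such that $E_v+V_1=V$ for all $v$. Put $M_0=R$ and
\[
M_j=\bigotimes_v\Lambda\bigl(V/(E_v\cap V_j)\bigr),\qquad
\bar R=\bigotimes_v\Lambda\bigl(V_1/(E_v\cap V_1)\bigr).
\]
The algebra $\bar R$ maps to each $M_j$ with $j\ge1$, and it maps isomorphically onto $M_{q+1}$. We will find $a_j\in\bar R$, with nonzero product, such that the projection $M_{j-1}\to M_j$ followed by multiplication by $a_j$ is a ghost on every simplex. This will contradict Lemma \ref{ghost}.

Let $m=4q+4$. If $j=1$ and $v$ is tight, let $p^j_v=1-4qm\gamma$, and let $Z^j_v$ consist of the complements of the $2qm\gamma$-dense sets. In all other cases let $p^j_v=m\pi_v$, and let $Z^j_v$ consist of the $2m\pi_v$-sparse sets. By (W) each family has probability at least $1/2$. The counting condition of Lemma \ref{local} holds at slack vertices because $2m(q+1)\epsilon\le1$. It holds at tight vertices because the $q$ sparse sets together have at most $\lfloor2qm\gamma i\rfloor$ elements in $[i]$.

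We define the ideals $G^j_\sigma$ first in $\bigotimes_{v\in\sigma}\Lambda V_1$, forming $J_\sigma$ with $V_1$ in place of $V$. These are contained in the corresponding ideals for $V$. The ideal $\fb'_u=\fb_u\cap\Lambda V_1$ has defect at most $(1-\pi_u)^{-q}\delta_{\pi_u}(\fb_u)=O(\epsilon)$ at bias $\pi_u$. By Lemma \ref{supply}(iii) and \eqref{basic}, the ideal $B_\sigma(u)=J_\sigma(\fb'_u)^{2q+2}$ has defect $O(\epsilon)$ whenever all biases are at least $m\pi_u$. There are three cases.

First let $j\ge2$. Let $u$ be the first vertex of $\sigma$, and put $G^j_\sigma=B_\sigma(u)$. Its defect is $O(\epsilon)$. Choose $\ell\in E_u\cap V_j$ outside $V_{j-1}$. For every $v\in\sigma$, the element $\ell_v$ is nonzero in $M_{j-1}$ and zero in $M_j$. So the elements of $G^j_\sigma$ give ghosts on $\sigma$, by Lemma \ref{supply}(ii).

Next let $j=1$, and suppose $\sigma$ has a slack vertex. Let $u$ be the first one, choose a nonzero $\ell\in E_u\cap V_1$, and put
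\[
G^1_\sigma=B_\sigma(u)\prod_{v\in\sigma\text{ tight}}\ell_v.
\]
The projection $R\to M_1$, followed by multiplication by this product of linear forms, kills $\ell_v$ for every $v\in\sigma$. So Lemma \ref{supply}(ii) again applies. To estimate the defect by \eqref{basic}, allot bias $m\epsilon$ at every vertex to $B_\sigma(u)$. This leaves bias $1-O(\epsilon)$ at each tight vertex for the factor $\ell_v$. The defect is $O(\epsilon)$.

Finally let $j=1$, and suppose every vertex of $\sigma$ is tight. Choose $u\in\sigma$, and let $\fa=(I(U_u)+(E_u))\cap\Lambda V_1$. Then $\fa\fb'_u\subset I(U_u)$, so the elements of $G^1_\sigma=J_\sigma(\fa\fb'_u)$ give ghosts by Lemma \ref{supply}(i). The algebra $\Lambda V_1/\fa$ is a quotient of $\Lambda/I(U_u)$. Our assumption on ranks therefore gives $\dim\fa_k\ge\binom{n-q-r}{k-r}$. By (K) in degrees at least $k$, and Markov's inequality for the lower degrees,
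\[
\delta_{1-x}(\fa)\le(r+2)x\qquad(0<x<1).
\]
Taking $x=(8qm+1)\gamma$ and using $r\gamma=\epsilon$, we get $\delta_{1-8qm\gamma}(\fa\fb'_u)=O(\epsilon)$. Lemma \ref{supply}(iii) applies with $p'=1-4qm\gamma$ and $t\le1/2$. It shows that $G^1_\sigma$ has defect $O(\epsilon)$.

Now replace each $G^j_\sigma$ by its image in $\bar R_\sigma$. This multiplies the defect by at most $\prod_{v\in\sigma}(1-p^j_v)^{-\dim(E_v\cap V_1)}$. That factor is $O(1)$, because $E_v\cap V_1=0$ at tight vertices. For $\epsilon$ small enough, Lemma \ref{local} provides the $a_j$.
\end{proof}

\section*{Extensions}

Without Lemma \ref{linear}, the method still determines the width up to a constant factor at every ratio $k/n$ below the one where it vanishes.

\begin{theorem}\label{range}
For every $q$ and $0<\eta<1$ there is $c=c(q,\eta)>0$ such that
\[
w^q_k(n)\ge c\binom nk\qquad\text{whenever }k\le\frac{(1-\eta)n}{q+1}.
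\]
\end{theorem}

\begin{proof}
Put $\theta=1/(q+1)$, $p=(1-2\eta/3)\theta$ and $p'=(1-\eta/3)\theta$. Suppose all the ranks in a cover are less than $c\binom nk$, and refine it so that $\Delta$ is bounded in terms of $q$. By (K) and the law of large numbers, $\delta_p(I_\sigma)\le2c$ once $n$ is large in terms of $q,\eta,c$. By Lemma \ref{supply}(iii), the defect of $J_\sigma(I_\sigma)$ at bias $p'$ is at most $c$ times a constant depending on $q$ and $\eta$.

For small $c$, Lemma \ref{local} applies with $G^j_\sigma=J_\sigma(I_\sigma)$, with every $Z^j_v$ the family of $\theta$-sparse sets, and with $\zeta=\eta/3$. By Lemma \ref{supply}(i) it gives $q+1$ ghosts $R\to R$ with nonzero composite, contrary to Lemma \ref{ghost}.

The finitely many remaining $n$ are handled by decreasing $c$, because $w^q_k(n)\ge1$ for $n\ge(q+1)k$. Indeed, if the width were zero, subdividing the nerve would cover $T^n$ by $q+1$ open sets on each of which $\Lambda^k$ vanishes. Then $\Lambda^{(q+1)k}$ would be zero.
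\end{proof}

Together with Theorem \ref{main}(b), this gives $w^q_k(n)\ge\binom{n-D}{k}$ throughout the range of Theorem \ref{range}, for $n\ge D$ and an integer $D$ depending only on $q$ and $\eta$. For $n<C_qk$, use $\binom{n-D}{k}\le(1-k/n)^D\binom nk$.

The lower bounds in Theorem \ref{main}(b) and Theorem \ref{range} use the torus only through the nonvanishing of the volume class in Lemma \ref{ghost}. They hold, with the same proofs, for covers of any closed manifold $X$ having a smooth map to $T^n$ which is nonzero on $H^n$.

We do not know whether $w^q_k(n)=\binom{n-q}{k}$ for all $n\ge C_qk$ when $q\ge2$. The factor $r$ is needed only for the last case of the proof of (b), where the defect of $\fa$ must be made small. We have not estimated $C$ or $C_q$.

\section*{Applications}

Let $f:T^n\to Y$ be continuous, with $Y$ a metric space of covering dimension at most $q$. Then some component $F$ of some fiber has
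\[
\operatorname{rank}\bigl(H^k(T^n)\to\check H^k(F)\bigr)\ge w^q_k(n).
\]
Indeed, by continuity of \v Cech cohomology, each such $F$ has a neighborhood with the same kernel. Components of a compact metric space are intersections of clopen sets. So each fiber has a neighborhood which is a finite disjoint union of open sets, each inside one of these neighborhoods. It contains $f^{-1}(O)$ for a neighborhood $O$ of the image point. Refine the sets $O$ to a finite cover of $f(T^n)$ of multiplicity at most $q+1$, pull back, and split each preimage into its disjoint pieces. Definition 2 applies to the resulting cover.

In particular, take $q=1$ and $k=\lfloor n/C\rfloor$, and apply the Kruskal--Katona theorem in the lower degrees. Every continuous function on $T^n$ has a single connected component of a level set whose $j$-th \v Cech Betti number is at least $\binom{n-1}{j}$ for all $j\le n/C$.

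To recover Freedman's theorem, let $K$ be a complex with $\pi_1K=\Z^n$ and a simplicial map to $\R$. In the universal cover, the quotient graph of \cite{Fr} is a tree. Its vertex stabilizers are the subgroups whose ranks define $w(\Z^n)$. Choose an equivariant map from $\R^n$ to this tree. The preimages of open stars descend to a cover of $T^n$ of multiplicity at most two, and the loops in each set lie in a vertex stabilizer. So $w(\Z^n)\ge w^1_1(n)$. Pulling back covers gives $w^1_1(n+1)\le w^1_1(n)+1$. Hence Theorem \ref{main}(a) with $k=1$ yields $w^1_1(n)=n-1$ for every $n$.

Finally, suppose a manifold $X$ as above is cut into compact blocks, with corners allowed and at most $q+1$ blocks meeting at any point. Thickening the blocks shows that for $k\le n/C_q$ some block has $k$-th Betti number greater than $\binom{n-q-1}{k}$. Since $\dim X\ge n$, this does not settle the question about corners in a fixed dimension raised in \cite{Fr}.

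\section*{Acknowledgements}

Several ideas are borrowed. The use of differential graded models for waist inequalities was proposed by Gromov \cite{G2} and carried out, by a filling argument, by Alagalingam \cite{A}. The truncation step in Lemma \ref{ghost} is the usual ghost lemma; see \cite{Ch}. Comparing biased measures, to show that a family is close to a union of stars and then to compare what it omits with what it adds, follows the approach of Ellis, Keller and Lifshitz \cite{EKL} to set systems. Fact (W) is a form of Frankl's random walk method \cite{Fk}.

\end{document}
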